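\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,fullpage}

\def\LL{\mathcal{L}}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{On sets of integers with no solution to $px+qy=z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hancock and Treglown bounded the size of a subset of $[n]$ with no solution to $px+qy=z$ in terms of its least element, and so found the maximum size of such a set when $p\geq 2$ and $n$ is large. We give a short proof of their theorem, under a weaker hypothesis on $n$. The main step is to cut $[n]$ into four intervals and bound the length of each. The same argument shows that the maximum size is $n-\floor{n/(p+q)}$ for every $n$.
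\end{abstract}

\maketitle

\section{Introduction}

Write $[n]:=\{1,\dots,n\}$. Throughout, $p\geq q\geq 1$ are fixed integers with $p\geq 2$, and $\LL$ is the equation
$$px+qy=z.$$
Call $S\subseteq[n]$ \emph{$\LL$-free} if no $x,y,z\in S$, distinct or not, satisfy $\LL$, and let $\mu_{\LL}(n)$ be the maximum size of such a set. The systematic study of this parameter for linear equations goes back to Ruzsa~\cite{ruzsa,ruzsa2}.

\subsection{The structure theorem}
The elements of $[n]$ that exceed $n/(p+q)$ form an $\LL$-free set. Hancock and Treglown~\cite[Theorem~1]{HT} showed, for large $n$, that nothing is gained by using smaller elements, and they quantified what is lost. We prove their theorem in the following slightly stronger form.

\begin{thm}\label{structure}
Set
$$N:=\floor*{\frac{n}{p+q}}\qquad\text{and}\qquad \theta:=\frac{p+q-1}{p+q+p/q}.$$
Suppose that $S\subseteq[n]$ is $\LL$-free and has least element $N-t$, where $t\geq 0$.
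\begin{enumerate}[(i)]
\item If $t<\theta N$, then $|S|\leq n-N-\floor{pt/q}$.
\item If $t\geq\theta N$, then $|S|<\frac{(q^2+1)n}{q^2+q+1}+1$. If in addition $n\geq 3q^3+2p(q^2+q+1)$, then
$$|S|\leq\frac{(q^2+1)n}{q^2+q+1}.$$
\end{enumerate}
\end{thm}

Since $n-N=\ceil{(p+q-1)n/(p+q)}$, part~(i) is the same as in~\cite{HT}. The last bound in~(ii) is proved there under the hypothesis
$$n \geq \max\Big\{\frac{3(q^2+q+1)(q^3+p(q^2+q+1))}{q^2+1},\ \frac{5(q^2+q+1)(q^5+p(q^4+q^3+q^2+q+1))}{q^4+(p-1)q^3+q^2+1}\Big\}.$$
The first term alone exceeds $3q^3+3p(q^2+q+1)$, so Theorem~\ref{structure} contains the original statement. Moreover, the first bound in~(ii) holds for all $n$, which removes the assumption that $n$ is large from~\cite[Corollary~2]{HT}.

\begin{cor}\label{cormain}
For every positive integer $n$ we have $\mu_{\LL}(n)=n-\floor{n/(p+q)}$.
\end{cor}

This formula was known for all $n$ when $p=q$, by work of Hegarty~\cite{hegarty}, and more generally when $q$ divides $p$, by a second paper of Hancock and Treglown~\cite{HT2}.

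\subsection{Earlier work and the method}
The only earlier proof of the structure theorem that we know of is the one in~\cite{HT}. With $m:=\min(S)$, it regards $S$ as an independent set in the graph that joins each $x$ to $pm+qx$. This graph is a union of paths. For part~(ii), the paths of each length are counted and the case $q=1$ is settled separately. For $q\geq2$ the independence number becomes an alternating sum, which is estimated according to the parity of the length $k$ of a longest path. The resulting bound $C_kn+k$ is then compared with the target, directly for $2\leq k\leq 5$ and by an induction in an appendix for $k\geq 6$.

From~\cite{HT} we take the map $x\mapsto pm+qx$, the matching that proves~(i), and our three cut points, which are called $y_1,y_2,y_3$ there. Matching one interval into the next is also a known device. It underlies the recurrences of Wang~\cite{wang} and Nguyen~\cite{nguyen} for sets disjoint from their image under an affine map (see also~\cite{YYL}), and Hegarty~\cite[Lemma~2.1]{hegarty} uses a similar pairing defined by the least element.

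The simplification is in~(ii). The top three intervals have lengths in the ratio $1:q:q^2$ up to rounding, whatever the value of $m$. Each point of the middle one accounts for an integer missing from $S$, and this already gives the required proportion $q/(q^2+q+1)$ of missing integers. Below these intervals a crude estimate suffices, and it has enough slack to absorb the rounding. Thus we count no paths, need no induction, and treat all $q\geq1$ together.

Section~\ref{tools} records the one observation that we need. Theorem~\ref{structure} and Corollary~\ref{cormain} are proved in Section~\ref{size}, without appeal to any outside result. Section~\ref{remarks} gives two examples concerning sharpness.

\section{A pairing argument}\label{tools}

All intervals are intervals of integers, and $[c]$ is empty if $c\leq0$. Given a non-empty $\LL$-free set $S\subseteq[n]$, define
$$m:=\min(S),\qquad T:=[n]\setminus S,\qquad f(x):=pm+qx\quad(x\in\mathbb Z).$$
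The map $f$ is strictly increasing, and $f(x)>x$ for $x\geq 0$.

\begin{fact}\label{pair}
If $I,J\subseteq[n]$ and $f(S\cap I)\subseteq J$, then $|I|\leq|T\cap I|+|T\cap J|$.
\end{fact}

\begin{proof}
If $x\in S$ then $f(x)\notin S$, because $(m,x,f(x))$ solves $\LL$. So $f$ maps $S\cap I$ injectively into $T\cap J$. Now use $|I|=|T\cap I|+|S\cap I|$.
\end{proof}

\section{The size of a solution-free set}\label{size}

We keep the notation of Section~\ref{tools}. In both parts of the theorem we bound $|T|$ from below.

\begin{proof}[Proof of Theorem~\ref{structure}]
We have $m=N-t$, $f(f(m))=(q^2+pq+p)m$ and $1-\theta=(p+q)/(q^2+pq+p)$. Hence
\begin{equation}\label{split}
t<\theta N\quad\Longleftrightarrow\quad f(f(m))>(p+q)N.
\end{equation}

(i) Put $h:=N+\floor{pt/q}$. Then $f(h)\leq p(N-t)+qN+pt=(p+q)N\leq n$. By~\eqref{split} we get $f(h)<f(f(m))$, so $h<f(m)$. Therefore $f$ maps $S\cap[h]$ into $(h,n]$, and Fact~\ref{pair} gives $|T|\geq h$, as required.

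\medskip

(ii) Define integers $a,b,c$ by
\begin{equation}\label{cuts}
f(a)\leq n<f(a+1),\qquad f(b)\leq a<f(b+1),\qquad f(c)\leq b<f(c+1).
\end{equation}
By~\eqref{split} we have $f(f(m))\leq n$. So $b\geq m$, and $c<b<a<n$. (Possibly $c\leq 0$, which does no harm.) Write $|T|=u+v$, where
$$u:=|T\cap(b,n]|\qquad\text{and}\qquad v:=|T\cap[b]|.$$
Since $f$ maps $(b,a]$ into $(a,n]$ and $[c]$ into $[b]$, Fact~\ref{pair} gives
\begin{equation}\label{first}
a-b\leq u\qquad\text{and}\qquad c\leq 2v.
\end{equation}
By~\eqref{cuts}, we have $n-a<f(a+1)-f(b)=q(a-b+1)$ and $a-b>f(b)-f(c+1)=q(b-c-1)$. Consequently
\begin{equation}\label{second}
n-a\leq qu+q-1\qquad\text{and}\qquad b-c<u/q+1.
\end{equation}
Adding the four inequalities in~\eqref{first} and~\eqref{second}, we obtain
\begin{equation}\label{key}
n<\lambda u+2v+q,\qquad\text{where }\lambda:=q+1+1/q.
\end{equation}
As $\lambda>\max\{2,q\}$, it follows that $n<\lambda(|T|+1)$. This is the first bound in~(ii), because $1-1/\lambda=(q^2+1)/(q^2+q+1)$.

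Now suppose that $n\geq 3q^3+2p(q^2+q+1)$. We claim that $v\geq2$. If $m\geq3$, then $1,2\in T\cap[b]$. If $m\leq 2$, then
$$f(f(f(3)))=3q^3+pm(q^2+q+1)\leq n,$$
so $c\geq3$, and~\eqref{first} again gives $v\geq2$. Hence
$$(\lambda-2)v\geq 2(\lambda-2)=q+\frac{(q-1)^2+1}{q}>q.$$
Thus~\eqref{key} yields $n<\lambda(u+v)=\lambda|T|$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormain}]
The interval $(N,n]$ is $\LL$-free, so it is enough to show that $|T|\geq N$ for every non-empty $\LL$-free $S\subseteq[n]$. This is clear if $m>N$, and also in case~(i) of Theorem~\ref{structure}. In case~(ii), since $\lambda\leq q+2\leq p+q$, we have
$$|T|>\frac n\lambda-1\geq\frac{n}{p+q}-1\geq N-1.\qedhere$$
\end{proof}

\section{Concluding remarks}\label{remarks}

The second bound in Theorem~\ref{structure}(ii) does need some condition on $n$. For $p=q=4$ and $n=43$, the set $S=\{1\}\cup[10,43]$ is $\LL$-free and has $t=4>35/9=\theta N$. However, $|S|=35>17\cdot43/21$.

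The three intervals in the proof also suggest a construction. It shows that the constant in~(ii) is the best possible one that depends only on $q$.

\begin{prop}
Suppose that $p>q^2+q+1$. For infinitely many $n$ there is an $\LL$-free set $S\subseteq[n]$ with $t\geq\theta N$ and
$$|S|>\Big(\frac{q^2+1}{q^2+q+1}-\frac1p\Big)n.$$
\end{prop}

\begin{proof}
Let $m$ be a positive multiple of $p+q$. Put $b:=pm$, $a:=(q+1)b$, $n:=(q^2+q+1)b$ and
$$S:=\{m\}\cup(n/p,b]\cup(a,n].$$
Since $m<n/p<b$, this set has least element $m$ and size $1+(q^2+1)b-n/p$, which exceeds the stated bound. Also $(q^2+pq+p)m\leq n=(p+q)N$, so $t\geq\theta N$ by~\eqref{split}.

Suppose that $x,y\in S$ and $z:=px+qy\leq n$. Then $x<n/p$, so $x=m$ and $z=b+qy$. As $b+qa=n$, we must have $y\leq a$, and therefore $y\leq b$. Hence $b<z\leq a$, so $z\notin S$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{HT} R.~Hancock and A.~Treglown, On solution-free sets of integers, \emph{European J. Combin.} {\bf 66} (2017), 110--128.

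\bibitem{HT2} R.~Hancock and A.~Treglown, On solution-free sets of integers II, \emph{Acta Arith.} {\bf 180} (2017), 15--33.

\bibitem{hegarty} P.~Hegarty, Extremal subsets of $\{1,\dots,n\}$ avoiding solutions to linear equations in three variables, \emph{Electron. J. Combin.} {\bf 14} (2007), R74.

\bibitem{nguyen} Q.~M.~Nguyen, A generalisation of maximal $(k,b)$-linear-free sets of integers, arXiv:2610.17188.

\bibitem{ruzsa} I.~Z.~Ruzsa, Solving a linear equation in a set of integers I, \emph{Acta Arith.} {\bf 65} (1993), 259--282.

\bibitem{ruzsa2} I.~Z.~Ruzsa, Solving a linear equation in a set of integers II, \emph{Acta Arith.} {\bf 72} (1995), 385--397.

\bibitem{wang} E.~T.~H.~Wang, On double-free sets of integers, \emph{Ars Combin.} {\bf 28} (1989), 97--100.

\bibitem{YYL} L.~You, G.~Yu and B.~Liu, On maximal $(k,b)$-linear-free sets of integers and its spectrum, \emph{Australas. J. Combin.} {\bf 23} (2001), 211--215.

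\end{thebibliography}

\end{document}
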